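\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\roman*.}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Einfty}{\mathbb{E}_\infty}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ghat}{\hat{\mathbb{G}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHG}{\HH^{\Ghat}}
\newcommand{\HHE}{\HH^{\Ghat}_{\Einfty}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DAlg}{\mathrm{DAlg}}
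\newcommand{\CAlg}{\mathrm{CAlg}}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mapsu}{\underline{Maps}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\title[Derived and spectral Hochschild homology of a formal group]
{On the derived and spectral Hochschild homology of a formal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A one-dimensional formal group determines a variant of Hochschild homology, which can be formed either with animated rings or with $\Einfty$-rings. Moulinos conjectured that the two constructions agree. Over a field of characteristic $p>0$, we prove that they agree if and only if the formal group has height one. In every greater height, the animated construction is not an invariant of the underlying $\Einfty$-ring, and it does not extend to an additive invariant of dg categories. We deduce the first statement from a criterion, valid over any base ring, which compares derived and spectral mapping stacks in terms of Frobenius on the cohomology of the source.
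\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hochschild homology of a commutative ring is the ring of functions on a loop space. This loop space may be formed in derived algebraic geometry or in spectral algebraic geometry, with the same result. Every one-dimensional formal group has a circle of its own, and hence a loop space in each of the two geometries. In this paper we determine when these two loop spaces coincide.

Let $k$ be a field and $\Ghat$ a one-dimensional commutative formal group over $k$, with Cartier dual $\Ghat^\vee$. Moulinos, Robalo, and To\"en \cite[\S6.3]{MRT22} define the $\Ghat$-Hochschild homology of an animated $k$-algebra $A$ as
\[
  \HHG(A)=R\Gamma\bigl(\Mapsu(B\Ghat^\vee,\Spec A),\OO\bigr),
\]
where the mapping stack is a derived stack. The multiplicative group gives ordinary Hochschild homology, and the additive group gives $\bigoplus_i L\Omega^i_{A/k}[i]$. The definition extends to schemes by Zariski descent.

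Read in spectral stacks, the same formula defines a functor $\HHE$ on connective $\Einfty$-algebras \cite[Definition 9.1]{Mou24}. For $\Ghat$ of finite height over a finite field, Moulinos constructed a topological theory $\mathrm{THH}^{\Ghat}$ over the spectral deformation ring of $\Ghat$ and proved that it lifts $\HHE$. To conclude that it lifts $\HHG$, one needs to compare the two definitions. Write $A^\circ$ for the $\Einfty$-algebra underlying $A$. There is a natural map
\[
  \gamma_A:\HHE(A^\circ)\to\HHG(A)^\circ .
\]
Moulinos conjectured that the two sides are equivalent for every $\Ghat$ and every $A$ \cite[Conjecture 9.2]{Mou24}, and he proved this for $\Ghat_m$. In characteristic zero the two geometries coincide, so the conjecture concerns positive characteristic.

\begin{theoremalpha}\label{main: height}
Let $\Ghat$ be a one-dimensional commutative formal group over a field $k$ of characteristic $p>0$. The following are equivalent:
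\begin{enumerate}
\item $\Ghat$ has height one;
\item $\gamma_A$ is an equivalence for every animated $k$-algebra $A$;
\item the complex $\HHG(A)$ depends up to equivalence only on the $\Einfty$-$k$-algebra $A^\circ$;
\item the functor $X\mapsto \pi_0\HHG(X)$ on smooth projective $k$-varieties is isomorphic to $X\mapsto E(\Perf X)$ for an additive invariant $E$ of dg categories with values in $k$-vector spaces;
\item $\HHG$ and $\HH(-/k)$ are equivalent as functors from animated $k$-algebras to $\Mod_k$.
\end{enumerate}
\end{theoremalpha}

Thus the conjecture is true in height one and false in every height $h$ with $2\le h\le\infty$. It fails already for the affine line: in these heights $\HHE(k[x])$ has nonzero homotopy in degree $2p-2$, while $\HHG(k[x])$ is concentrated in degrees $0$ and $1$ (Example~\ref{example: line}).

Condition iii.\ shows that no other definition of the spectral theory can repair the conjecture. We construct two animated algebras, each with three-dimensional homotopy, which have the same underlying $\Einfty$-algebra and different $\Ghat$-Hochschild homology in degree $4p-1$ (Theorem~\ref{theorem: two rings}). The same pair works in all heights $h\ge2$.

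The equivalence of i.\ and ii.\ is a special case of a statement about mapping stacks. Let $R$ be a commutative ring, and let $C$ be a derived commutative $R$-algebra which is perfect as a module and has connective dual. The main examples are the cohomology of $B\Ghat^\vee$ and the cohomology of a flat proper scheme of finite presentation. The functor $-\otimes_RC$ has a left adjoint $\LL_C$ on derived algebras and a left adjoint $\LL^\infty_C$ on $\Einfty$-algebras. These give the functions on the derived and spectral mapping stacks into an affine scheme.

\begin{theoremalpha}\label{main: criterion}
The comparison map $\gamma_A:\LL_C^\infty(A^\circ)\to\LL_C(A)^\circ$ is an equivalence for all animated $R$-algebras $A$ if and only if the linearized Frobenius
\[
  \varphi:H^*(C\otimes_R\kappa)^{(1)}\to H^*(C\otimes_R\kappa)
\]
is bijective for every residue field $\kappa$ of $R$ of positive characteristic.
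\end{theoremalpha}

For instance, the derived and spectral stacks of maps from an elliptic curve in characteristic $p$ to $\mathbb A^1$ agree exactly when the curve is ordinary.

To prove Theorem~\ref{main: criterion}, we differentiate $\gamma$ at the origin of the affine line. The topological Andr\'e--Quillen homology of $k[x]$ at that point is the homology $k\otimes_{\mathbb S}\Z$ of an Eilenberg--MacLane spectrum \cite{RR04}. The grading of $k[x]$ splits it into pieces of weights $1,p,p^2,\ldots$. We show that on the piece of weight $p^j$, the derivative of $\gamma$ is dual, up to a filtration, to the $j$th power of Frobenius on $C$ (Proposition~\ref{prop: formula}). This calculation also produces the pair of rings above. For condition iv.\ we use the filtration of $\HHG$ constructed in \cite{MRT22,Mou24}, together with its partial splitting, due to Mundinger \cite{Mun24}.

The role of Frobenius has a precedent in Mandell's work on $p$-adic homotopy theory, where the relation $P^0=1$ singles out cochain algebras among $\Einfty$-algebras \cite{Man01}. That $k\otimes_{\mathbb S}\Z$ measures the difference between animated and $\Einfty$-rings in a stable range is known from work of Schwede \cite{Sch01} and Lurie \cite[\S25.3]{SAG}, and our two rings are built from its first two homotopy groups. Sibilla and Tomasini have pointed out that the equivariant elliptic Hochschild homology of a quotient stack in characteristic zero is not an invariant of its perfect complexes \cite{ST23}. The failure of iv.\ in higher height is particular to characteristic $p$, and it occurs for projective space.

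Two remaining questions are stated in \S\ref{section: future}.

\section{Preliminaries}

\subsection{Conventions}

We work with $\infty$-categories, and tensor products and symmetric algebras are derived. We write $\pi_i=H^{-i}$. A module is \emph{$n$-connective} if $\pi_i=0$ for $i<n$, and \emph{coconnective} if $\pi_i=0$ for $i>0$. The dual of a module $M$ is $M^\vee$.

For a commutative ring $R$, let $\CAlg_R$ be the category of $\Einfty$-$R$-algebras and $\DAlg_R$ the category of derived commutative $R$-algebras \cite[\S4]{Rak20}. The free derived algebra on $M$ is $\Sym(M)$, and the connective objects of $\DAlg_R$ are the animated $R$-algebras. The forgetful functor $(-)^\circ:\DAlg_R\to\CAlg_R$ preserves limits and colimits \cite[Proposition 4.2.27]{Rak20}, and it is an equivalence if $R$ is a $\mathbb Q$-algebra.

Over a field $k$, totalization identifies cosimplicial commutative algebras, up to quasi-isomorphism, with coconnective derived algebras \cite{MM25}. Suppose $k$ has characteristic $p$, and write $V^{(j)}$ for the base change of a vector space $V$ along the $j$th power of the Frobenius of $k$. If $C$ is a coconnective derived algebra, raising to the power $p^j$ in a cosimplicial model gives a linear map
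\[
  \varphi^j:H^*(C)^{(j)}\to H^*(C).
\]

\subsection{Mapping algebras}

\begin{definition}
An object $C\in\DAlg_R$ is \emph{admissible} if its underlying module is perfect and $C^\vee$ is connective.
\end{definition}

Let $C$ be admissible. On each of $\DAlg_R$ and $\CAlg_R$, the functor $-\otimes_RC$ preserves limits and filtered colimits, so it has a left adjoint. We denote these left adjoints by $\LL_C$ and $\LL_C^\infty$. The unit $A\to\LL_C(A)\otimes_RC$, regarded as a map of $\Einfty$-algebras, is adjoint to the \emph{comparison map}
\[
  \gamma_A:\LL_C^\infty(A^\circ)\to\LL_C(A)^\circ .
\]
By their universal properties, both functors and the comparison map commute with base change in $R$. Both functors send $R$ to $R$, so they carry augmented algebras to augmented algebras. Moreover,
\[
  \LL_C(\Sym M)\simeq\Sym(M\otimes_RC^\vee),
\]
and the analogous formula holds for free $\Einfty$-algebras. Connective algebras of either kind are generated under colimits by the free algebra on $R$, so $\LL_C$ and $\LL^\infty_C$ preserve connective algebras.

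\begin{lemma}\label{lemma: pi0}
For every animated $R$-algebra $A$, the map $\pi_0\gamma_A$ is an isomorphism.
\end{lemma}
\begin{proof}
If $B$ is a discrete $R$-algebra, then $B\otimes_RC=\Hom_R(C^\vee,B)$ is coconnective. In either category, the space of maps $A\to B\otimes_RC$ is therefore the set of $R$-algebra maps $\pi_0A\to\pi_0(B\otimes_RC)$. Hence the source and target of $\pi_0\gamma_A$ corepresent the same functor.
\end{proof}

\begin{example}\label{example: formal group}
Let $\Ghat$ be a commutative formal Lie group over $R$, and put $C_{\Ghat}=R\Gamma(B\Ghat^\vee,\OO)$. Cartier duality identifies representations of $\Ghat^\vee$ with torsion modules over $\OO(\Ghat)$. Thus $C_{\Ghat}\simeq R\Hom_{\OO(\Ghat)}(R,R)$ as a module. The Koszul complex shows that $C_{\Ghat}$ is admissible, that
\[
  H^*(C_{\Ghat})\cong\textstyle\bigwedge^*\Lie\Ghat,
\]
and that $B\Ghat^\vee$ has finite cohomological dimension. By base change, the functions on $B\Ghat^\vee\times\Spec B$ are $B\otimes_RC_{\Ghat}$ for every connective algebra $B$ of either kind. It follows that both mapping stacks into $\Spec A$ are affine, and
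\[
  \HHG=\LL_{C_{\Ghat}},\qquad \HHE=\LL^\infty_{C_{\Ghat}}.
\]

Over a field of characteristic $p$, the Frobenius of $\Ghat^\vee$ is dual to the Verschiebung $\Ghat^{(1)}\to\Ghat$. So $\varphi$ acts on $H^1(C_{\Ghat})=\Lie\Ghat$ as the derivative of Verschiebung. If $\Ghat$ has dimension one, this derivative is the coefficient of $t^p$ in the series $[p](t)$. It is nonzero exactly when the height is one.
\end{example}

\subsection{Topological Andr\'e--Quillen homology}

The symbol $L_{B'/B}$ will always denote the $\Einfty$-cotangent complex. We use the following connectivity estimates.

\begin{theorem}[{\cite[Theorem 7.4.3.1 and Corollary 7.4.3.2]{HA}}]\label{theorem: hurewicz}
Let $f:B\to B'$ be a map of connective $\Einfty$-rings which is bijective on $\pi_0$. Then $\cofib(f)$ is $n$-connective if and only if $L_{B'/B}$ is $n$-connective. In that case the canonical map $B'\otimes_B\cofib(f)\to L_{B'/B}$ has $2n$-connective fiber.
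\end{theorem}

For an augmented $\Einfty$-$R$-algebra $B$, put $Q(B)=R\otimes_BL_{B/R}$. The functor $Q$ is left adjoint to the trivial square-zero extension $M\mapsto R\oplus M$. It is defined over any $\Einfty$-ring and commutes with base change. For a derived algebra $B$ we abbreviate $Q(B^\circ)$ to $Q(B)$.

\begin{lemma}\label{lemma: stable range}
Let $B$ be an augmented $\Einfty$-algebra over a field $k$ whose augmentation ideal is $n$-connective, with $n\ge1$. Then $\pi_iB\cong\pi_iQ(B)$ for $0<i<2n$. If moreover $\pi_iB=0$ for $i\ge2n$, then $B$ is a trivial square-zero extension of $k$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{theorem: hurewicz} to $k\to B$ and base change along $B\to k$. This shows that the unit $B\to k\oplus Q(B)$ is bijective on $\pi_i$ for $i<2n$. Under the additional hypothesis, $B\to k\oplus\tau_{<2n}Q(B)$ is then an equivalence.
\end{proof}

For a connective $R$-module $M$, define
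\[
  F(M)=Q(\Sym M).
\]
The functor $F$ preserves colimits. Its value on $R$ is known:
\begin{equation}\label{eq: F of R}
  F(R)\simeq R\otimes_{\mathbb S}\Z .
\end{equation}
See \cite{RR04} or \cite[\S25.3]{SAG}. In particular $F(R)$ is almost perfect. If $k$ is a field of characteristic $p$, the groups $\pi_tF(k)$ are finite-dimensional, and the homology of the integral Eilenberg--MacLane spectrum in low degrees gives
\begin{equation}\label{eq: low degrees}
  \pi_0F(k)=k,\qquad \pi_tF(k)=0\quad(0<t<2p-2),\qquad \pi_{2p-2}F(k)=k\xi
\end{equation}
for a nonzero class $\xi$.

The functor $F$ is additive, but it does not respect scalar multiplication. The grading of $k[x]$ gives a weight decomposition $F(k)=\bigoplus_{w\ge1}F_w$, with $F_1=k$.

\begin{lemma}\label{lemma: weights}
Let $D$ be a discrete $k$-algebra and $c\in D$. The endomorphism $x\mapsto cx$ of $D[x]$ acts on $\pi_*F_w\otimes_kD$ by $c^w$. If $F_w\neq0$, then $w$ is a power of $p$.
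\end{lemma}
\begin{proof}
The functor $M\mapsto\bigoplus_wM_w\otimes_kD$ from $\mathbb N$-graded $k$-modules to $D$-modules is symmetric monoidal and preserves colimits, so it commutes with $Q$. Multiplication by $c^w$ in weight $w$ is a monoidal endomorphism of this functor. Evaluating it on $k[x]$ and on $Q(k[x])$ proves the first claim.

Now take $D=k[a,b]$. Since $F$ is additive on $D$-modules, $F_w\ne0$ implies $(a+b)^w=a^w+b^w$. This holds only when $w$ is a power of $p$.
\end{proof}

Since $F_1$ is concentrated in degree zero, $\xi$ has weight $p^j$ for some $j\geq1$.

\section{Frobenius and the comparison map}

Throughout this section, $C$ is an admissible $R$-algebra.

\subsection{Reduction to the origin of the affine line}

Let $B$ be an augmented $\Einfty$-$R$-algebra. An augmented map $\LL_C^\infty(B)\to R\oplus M$ is the same as a lift of $B\to R\to C$ to $C\oplus(M\otimes_RC)$, that is, an augmented map $B\to R\oplus(M\otimes_RC)$. Therefore
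\begin{equation}\label{eq: Q of spectral}
  Q(\LL_C^\infty B)\simeq Q(B)\otimes_RC^\vee .
\end{equation}
Applying $Q$ to $\gamma_{R[x]}$, we obtain a map of $R$-modules
\[
  q_C:F(R)\otimes_RC^\vee\to F(C^\vee).
\]

\begin{lemma}\label{lemma: reduction}
The relative cotangent complex of $\gamma_{R[x]}$ is $\Sym(C^\vee)\otimes_R\cofib(q_C)$. The map $\gamma_A$ is an equivalence for all animated $A$ if and only if $q_C$ is an equivalence.
\end{lemma}
\begin{proof}
The source and target of $\gamma_A$ preserve colimits in $A$. Since $R[x]$ is a cogroup object, $f=\Spec\gamma_{R[x]}$ is a homomorphism $G'\to G$ of groups in affine spectral $R$-schemes. The map $1\times f:G'\times G'\to G'\times G$ is a base change of $f$ in two ways: along the projection to $G$, and along the action of $G'$ on $G$. Hence the pullbacks of $L_f$ to $G'\times G'$ along the second projection and along the multiplication are equivalent. Restricting to $G'\times\{e\}$ gives $L_f\simeq\OO_{G'}\otimes_Re^*L_f$. By the transitivity sequence, $e^*L_f=\cofib(q_C)$. This proves the first claim.

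If $q_C$ is an equivalence, then so is $\gamma_{R[x]}$, by Lemma~\ref{lemma: pi0} and Theorem~\ref{theorem: hurewicz}. Then so is every $\gamma_A$, because $R[x]$ generates animated $R$-algebras under colimits. The converse is immediate.
\end{proof}

\subsection{The derivative of the comparison map}

In this subsection $R=k$ is a field of characteristic $p$. We compute the dual map
\[
  q_C^\vee:F(C^\vee)^\vee\to\Hom_k(F(k),C).
\]
The calculation is easy for discrete algebras. The terms of a cosimplicial model of $C$ are discrete but usually infinite-dimensional, so we first extend $q_C^\vee$ to all coconnective algebras.

Since $F$ preserves colimits, it extends to an exact functor on perfect complexes. Let $T:\Mod_k\to\Mod_k$ be the colimit-preserving functor given on perfect complexes by
\[
  T(V)=F(V^\vee)^\vee .
\]
A coconnective module is the filtered colimit of the coconnective perfect modules mapping to it. It follows that $T$ preserves coconnective modules.

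Let $B$ be a coconnective derived $k$-algebra, and let $v:V\to B$ be a map from a coconnective perfect module. We may view $v$ as a $B$-linear map $B\to V^\vee\otimes_kB$. It induces a map of augmented $B$-algebras
\begin{equation}\label{eq: universal substitution}
  k[x]\otimes_kB\to\Sym(V^\vee)\otimes_kB .
\end{equation}
Applying $Q$ over $B$ gives a map $F(k)\to F(V^\vee)\otimes_kB$, and transposing gives $T(V)\to\Hom_k(F(k),B)$. The colimit over $(V,v)$ is a map
\[
  \Phi_B:T(B)\to\Hom_k(F(k),B),
\]
natural in the algebra $B$. If $B=C$ is admissible, then $(C,\mathrm{id})$ is a final pair, and \eqref{eq: universal substitution} is induced by the unit of the adjunction defining $\LL_C$. Hence $\Phi_C=q_C^\vee$.

\begin{lemma}\label{lemma: discrete}
For discrete vector spaces $V$ there is a natural isomorphism
\[
  H^t(T(V))\cong\bigoplus_{j\ge0}(\pi_tF_{p^j})^\vee\otimes_kV^{(j)} .
\]
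If $B$ is a discrete $k$-algebra, then the map
\[
  H^t(\Phi_B):\bigoplus_{j\ge0}(\pi_tF_{p^j})^\vee\otimes_kB^{(j)}\to\bigoplus_{j\ge0}(\pi_tF_{p^j})^\vee\otimes_kB
\]
sends $\theta\otimes b$ in the $j$th summand to $\theta\otimes b^{p^j}$.
\end{lemma}
\begin{proof}
The functor $V\mapsto H^t(T(V))$ is additive and commutes with direct sums. It is therefore the tensor product with $H^t(T(k))=(\pi_tF(k))^\vee$, where $k$ acts on the latter through the functoriality of $T$. By Lemma~\ref{lemma: weights}, a scalar $a$ acts on $(\pi_tF_{p^j})^\vee$ by $a^{p^j}$, and no other weights occur. This proves the first claim.

The element $\theta\otimes b$ is the image of $\theta$ under the map induced by $v:k\to B$, $1\mapsto b$. For this $v$, the map \eqref{eq: universal substitution} is the endomorphism $x\mapsto bx$ of $B[x]$. The second claim now follows from Lemma~\ref{lemma: weights}.
\end{proof}

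\begin{proposition}\label{prop: formula}
For each $n$, the source and target of $H^n(q_C^\vee)$ are finite-dimensional and carry finite decreasing filtrations, natural in $C$. The map $H^n(q_C^\vee)$ preserves these filtrations, and on $\gr^s$ it induces
\[
  \bigoplus_{j\ge0}1\otimes\varphi^j:\ \bigoplus_{j\ge0}(\pi_{n-s}F_{p^j})^\vee\otimes_kH^s(C)^{(j)}\to\bigoplus_{j\ge0}(\pi_{n-s}F_{p^j})^\vee\otimes_kH^s(C).
\]
\end{proposition}
\begin{proof}
Write $C=\Tot C^\bullet$ with $C^\bullet$ a cosimplicial commutative algebra. The functors $T$ and $\Hom_k(F(k),-)$ are exact and preserve coconnective modules. For a cosimplicial coconnective module, the fiber of $\Tot\to\Tot_r$ lies in cohomological degrees greater than $r$. Both functors therefore commute with this totalization, and $\Phi_C=\Tot\Phi_{C^\bullet}$.

We obtain a map of first quadrant spectral sequences converging to $H^*(\Phi_C)$. By Lemma~\ref{lemma: discrete}, the map on $E_2^{s,n-s}$ is the one in the statement. Each of the two spectral sequences depends additively on the underlying cosimplicial vector space of $C^\bullet$. By the Dold--Kan correspondence, that cosimplicial vector space is a finite direct sum of objects with cohomology in at most one degree. So both spectral sequences degenerate at $E_2$.
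\end{proof}

\begin{corollary}\label{cor: field}
The map $q_C$ is an equivalence if and only if $\varphi$ is bijective on $H^*(C)$.
\end{corollary}
\begin{proof}
The two filtrations in Proposition~\ref{prop: formula} have graded pieces of the same finite dimensions. Hence $H^n(q_C^\vee)$ is bijective if and only if its associated graded is. If $\varphi$ is bijective, this holds for all $n$. Conversely, taking $n=s+2p-2$ and using the class $\xi$, we find that $\varphi^j$ is bijective on $H^s(C)$ for some $j\ge1$. Then $\varphi$ is surjective on $H^s(C)$, hence bijective.
\end{proof}

For formal groups of higher height, we can locate the first class killed by $q_C$.

\begin{corollary}\label{cor: first kernel}
Let $C=C_{\Ghat}$, where $\Ghat$ is one-dimensional of height at least two, and let $\eta$ generate $\pi_1(C^\vee)$. Then $q_C$ is bijective on $\pi_i$ for $i\le2p-2$. On $\pi_{2p-1}$, its kernel is spanned by $\xi\otimes\eta$ and its cokernel is one-dimensional.
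\end{corollary}
\begin{proof}
By Example~\ref{example: formal group}, the cohomology of $C$ lies in degrees $0$ and $1$, and $\varphi$ is bijective on $H^0$ and zero on $H^1$. The first claim follows from Proposition~\ref{prop: formula} and \eqref{eq: low degrees}.

Now consider $H^{2p-1}(q_C^\vee)$. Both filtrations have $\Fil^2=0$, and the map on $\gr^1$ is zero. So $q_C^\vee$ kills $\Fil^1$. The unit $k\to C$ maps $H^{2p-1}(T(k))$ onto a complement of $\Fil^1$. Since $\Phi$ is natural and $\Phi_k$ is the identity, the image of $H^{2p-1}(q_C^\vee)$ is the summand $(\pi_{2p-1}F(k))^\vee\otimes H^0(C)$. This is the annihilator of $\xi\otimes\eta$, which gives the kernel. The source and target have the same dimension, which gives the cokernel.
\end{proof}

\subsection{Proof of Theorem \ref{main: criterion}}

We return to an arbitrary ring $R$. By Lemma~\ref{lemma: reduction}, we must decide when $\cofib(q_C)$ vanishes.

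The connective perfect module $C^\vee$ is obtained from $R$ by finite colimits and retracts. By \eqref{eq: F of R}, the source and target of $q_C$ are therefore almost perfect. By Nakayama's lemma, $\cofib(q_C)$ vanishes if and only if its base change to every residue field $\kappa$ vanishes. That base change is $\cofib(q_{C\otimes_R\kappa})$. It is zero if $\kappa$ has characteristic zero, because then $\DAlg_\kappa\simeq\CAlg_\kappa$. In positive characteristic, Corollary~\ref{cor: field} applies. This proves Theorem~\ref{main: criterion}. \qed

\begin{example}[Formal groups]\label{example: all formal groups}
Let $\Ghat$ be a commutative formal Lie group of any dimension over $R$. Frobenius is multiplicative, and the cohomology of each fiber of $C_{\Ghat}$ is generated in degree one. So the two versions of $\Ghat$-Hochschild homology agree if and only if Verschiebung is an isomorphism on every fiber of positive characteristic. In dimension one, this says that all of these fibers have height one.
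\end{example}

\begin{example}[The affine line]\label{example: line}
Let $\Ghat$ be one-dimensional of height at least two over a field $k$. By Corollary~\ref{cor: first kernel}, the lowest homotopy group of $\cofib(q_C)$ is a copy of $k$ in degree $2p-1$. By Lemma~\ref{lemma: reduction} and Theorem~\ref{theorem: hurewicz}, the lowest homotopy group of $\cofib(\gamma_{k[x]})$ is then a copy of $k[x]$ in degree $2p-1$. The target $\HHG(k[x])=\Sym(k\oplus k[1])$ has homotopy only in degrees $0$ and $1$. Therefore
\[
  \pi_{2p-2}\HHE(k[x])\cong k[x],\qquad \pi_{2p-2}\HHG(k[x])=0 .
\]
In particular the two algebras are not equivalent by any map.
\end{example}

\begin{example}[Proper schemes]
Let $X$ be flat, proper, and finitely presented over $R$. Then $C=R\Gamma(X,\OO_X)$ is admissible, and $\LL_C(A)$ and $\LL^\infty_C(A^\circ)$ are the functions on the two versions of $\Mapsu(X,\Spec A)$. They agree for all $A$ exactly when Frobenius is bijective on $H^*(X_\kappa,\OO)$ for each fiber of positive characteristic. Scherotzke, Sibilla, and Tomasini form elliptic Hochschild homology from the mapping stacks out of an elliptic curve, using $\Einfty$-rings \cite{SST25}. It agrees with its animated counterpart exactly when the curve has no supersingular fiber.
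\end{example}

\section{Invariance properties}

In this section, $k$ is a field of characteristic $p$, the formal group $\Ghat$ is one-dimensional, and $C=C_{\Ghat}$.

\subsection{Two animated structures on one ring spectrum}

Put $n=2p$ and $m=n+2p-2=4p-2$, so that $m+1<2n$. Write $S_r=\Sym(k[r])$. By Lemma~\ref{lemma: stable range},
\begin{equation}\label{eq: homotopy of S}
  \pi_iS_r\cong\pi_{i-r}F(k)\qquad(0<i<2r).
\end{equation}
Define augmented animated $k$-algebras
\[
  A=\tau_{\le m}S_n,\qquad K=\tau_{\le n}S_n,\qquad J=k\times_KA,\qquad A'=\tau_{\le m}(J\otimes_kK).
\]
By \eqref{eq: low degrees} and \eqref{eq: homotopy of S}, their nonzero homotopy groups are one-dimensional. They lie in degrees $0,n$ for $K$, in degrees $0,m$ for $J$, and in degrees $0,n,m$ for both $A$ and $A'$.

\begin{theorem}\label{theorem: two rings}
The $\Einfty$-$k$-algebras underlying $A$ and $A'$ are both equivalent to the trivial square-zero extension $k\oplus k[2p]\oplus k[4p-2]$. If $\Ghat$ has height at least two, then
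\[
  \dim_k\pi_{4p-1}\HHG(A)<\dim_k\pi_{4p-1}\HHG(A')<\infty .
\]
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lemma: stable range}, since $m<2n$.

For an augmented animated algebra $B$, put $P(B)=Q(\LL_CB)$. The functor $P$ preserves colimits, and $P(S_r)=F(C^\vee)[r]$. A map $B\to B'$ whose underlying map of modules has $N$-connective cofiber, with $N\geq2$, is built by pushouts along maps $S_{r-1}\to k$ with $r\ge N$. Hence $\LL_CB\to\LL_CB'$ and $P(B)\to P(B')$ also have $N$-connective cofiber.

Apply this to the units of $A$ and $A'$. The augmentation ideals of $\LL_CA$ and $\LL_CA'$ are $n$-connective, so Lemma~\ref{lemma: stable range} gives
\[
  \pi_{m+1}\HHG(A)\cong\pi_{m+1}P(A),\qquad \pi_{m+1}\HHG(A')\cong\pi_{m+1}P(A').
\]
Each of $A,A',J,K$ can be built from $k$ with finitely many cells in each dimension, so the value of $P$ on each has finite-dimensional homotopy groups.

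Next we compare $P(A)$ and $P(A')$ with $P(J)$ and $P(K)$. Put $\bar A=A\otimes_Jk$. The sequence of $J$-modules $k[m]\to J\to k$ gives a cofiber sequence $\bar A[m]\to A\to\bar A$, whose first map is bijective on $\pi_m$. It follows that $\bar A\to K$ is bijective on $\pi_i$ for $i\le m+n$. The map $J\otimes_kK\to A'$ has fiber $k[m+n]$. Both $\bar A\to K$ and $J\otimes_kK\to A'$ thus have $(m+3)$-connective cofiber, and they induce isomorphisms on $\pi_{m+1}P$. Since $P$ preserves pushouts, we obtain an exact sequence
\begin{equation}\label{eq: exact}
  \pi_{m+1}P(J)\to\pi_{m+1}P(A)\to\pi_{m+1}P(K)
\end{equation}
and an isomorphism
\[
  \pi_{m+1}P(A')\cong\pi_{m+1}P(J)\oplus\pi_{m+1}P(K).
\]
It remains to show that the first map in \eqref{eq: exact} is not injective.

By \eqref{eq: Q of spectral}, the comparison map induces a natural transformation
\[
  g_B:Q(B)\otimes_kC^\vee\to P(B)
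\]
of colimit-preserving functors. In particular $g_{S_r}=q_C[r]$. Choose a map $S_m\to J$ representing a generator of $\pi_mJ$, and let $\iota\in\pi_mQ(J)$ be the image of that generator. Put
\[
  y=g_J(\iota\otimes\eta)\in\pi_{m+1}P(J).
\]
By \eqref{eq: low degrees} and \eqref{eq: homotopy of S}, the cofiber of $S_m\to J$ is $(m+2p-1)$-connective. As $2p-1\ge3$, the map $\pi_{m+1}P(S_m)\to\pi_{m+1}P(J)$ is bijective. Since $q_C$ is bijective on $\pi_1$, we conclude that $y\ne0$.

By Lemma~\ref{lemma: stable range}, the map $\pi_mQ(S_n)\to\pi_mQ(A)$ is bijective, and its source is $\pi_{2p-2}F(k)=k\xi$. So the image of $\iota$ in $\pi_mQ(A)$ comes from a multiple of $\xi$. By naturality, the image of $y$ in $\pi_{m+1}P(A)$ comes from a multiple of $g_{S_n}(\xi\otimes\eta)$. That class is zero by Corollary~\ref{cor: first kernel}.
\end{proof}

\begin{corollary}
Suppose $\Ghat$ has height at least two, and let $\Lambda\to k$ be any map of $\Einfty$-rings. There is no rule assigning to each $\Einfty$-$\Lambda$-algebra $\tilde B$ a $\Lambda$-module $M(\tilde B)$ such that $M(\tilde B)\otimes_\Lambda k\simeq\HHG(B)$ for every animated $B$ with $B^\circ\simeq\tilde B\otimes_\Lambda k$.
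\end{corollary}
\begin{proof}
The trivial square-zero extension $\Lambda\oplus\Lambda[2p]\oplus\Lambda[4p-2]$ lifts the $\Einfty$-algebras underlying both $A$ and $A'$.
\end{proof}

\subsection{Additive invariants}

A functor $E$ from dg categories over $k$ to $k$-vector spaces is an \emph{additive invariant} if it inverts Morita equivalences and sends semiorthogonal decompositions to direct sums. The map which a dg functor induces on $E$ then depends only on the class of its bimodule in $K_0$, and it depends additively on that class \cite{Tab05}. Hence there is a natural map
\begin{equation}\label{eq: K0 action}
  K_0(X)\otimes_\Z E(\Perf k)\to E(\Perf X).
\end{equation}
It is bijective when $X$ has a full exceptional collection.

The next lemma is a case of the splitting in \cite[\S5.4]{Mun24}. We include the argument.

\begin{lemma}\label{lemma: splitting}
Suppose $k$ is algebraically closed and $\Ghat$ has height at least two. For smooth $k$-algebras $B$ of dimension at most $p^2-2$, there is a natural equivalence $\HHG(B)\simeq\bigoplus_i\Omega^i_{B/k}[i]$.
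\end{lemma}
\begin{proof}
By the classification of formal groups by height \cite[\S\S18.3, 19.4]{Haz78}, $\Ghat$ has a group law $G(v,w)$ which agrees with $v+w$ in degrees less than $p^2$. The law $\lambda^{-1}G(\lambda v,\lambda w)$ defines a formal group over $\mathbb A^1/\mathbb G_m$. The Hochschild homology of this family is the Rees module of a natural filtration on $\HHG(B)=\Fil^0$ with $\gr^i=L\Omega^i_{B/k}[i]$ \cite[Theorem 7.3]{Mou24}.

Modulo $\lambda^{p^2-1}$ the law is additive. By base change, the Rees module modulo $\lambda^{p^2-1}$ is naturally that of $\Ghat_a$. Taking the part of weight zero gives
\[
  \Fil^0/\Fil^{p^2-1}\simeq\bigoplus_{i=0}^{p^2-2}\Omega^i_{B/k}[i].
\]
For polynomial algebras the filtration is the Postnikov filtration, so by passage to sifted colimits $\Fil^i$ is always $i$-connective. Since $\gr^i=0$ for $i\ge p^2-1$, it follows that $\Fil^{p^2-1}=0$.
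\end{proof}

\begin{proposition}\label{prop: not additive}
If $\Ghat$ has height at least two, then the functor $X\mapsto\pi_0\HHG(X)$ on smooth projective varieties does not come from an additive invariant.
\end{proposition}
\begin{proof}
Let $f:\PP^p\to\PP^p$ be the $k$-morphism raising each homogeneous coordinate to the power $p$. We compute the rank of $f^*$ on $\pi_0\HHG(\PP^p)$. For this we may extend scalars to an algebraic closure. Since $p\le p^2-2$, Lemma~\ref{lemma: splitting} identifies $f^*$ with the pullback on $\bigoplus_iH^i(\PP^p,\Omega^i)$. The differential of $f$ is zero, so the rank is one.

Suppose that the functor comes from an additive invariant $E$. Then $E(\Perf k)\cong k$, and \eqref{eq: K0 action} identifies $f^*$ with the pullback on
\[
  K_0(\PP^p)\otimes_\Z k=k[t]/(t^{p+1}),\qquad t=[\OO(1)]-1 .
\]
This pullback is the algebra map with $t\mapsto(1+t)^p-1=t^p$. It has rank two, a contradiction.
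\end{proof}

In height one, $\Ghat$ need not be isomorphic to $\Ghat_m$ over $k$. The two theories nevertheless become equivalent once the multiplication is forgotten.

\begin{proposition}\label{prop: height one}
If $\Ghat$ has height one, then $\HHG\simeq\HH(-/k)$ as functors from animated $k$-algebras to $\Mod_k$.
\end{proposition}
\begin{proof}
Choose an isomorphism $\Ghat\cong\Ghat_m$ over a separable closure $k^s$ \cite[\S19.4]{Haz78}. It induces an equivalence of derived algebras $C\otimes_kk^s\simeq C_{\Ghat_m}\otimes_kk^s$, and hence a natural equivalence
\[
  \alpha:\HHG(B)\otimes_kk^s\simeq\HH(B/k)\otimes_kk^s .
\]
Fix $k$-bases of $\pi_1(C^\vee)$ and $\pi_1(C_{\Ghat_m}^\vee)$. The induced map between these lines over $k^s$ is multiplication by some $u\in(k^s)^\times$. Compatibility with Frobenius, which is nonzero on both sides, gives $u^{p-1}\in k^\times$.

Let $e\ge1$ be minimal with $u^e\in k$. Then $e$ divides $p-1$, so $k$ contains the $e$th roots of unity. By Kummer theory, $1,u,\ldots,u^{e-1}$ are linearly independent over $k$. We can therefore choose a $k$-linear map $\mu:k^s\to k$ with $\mu(u^i)\ne0$ for all $i\ge0$. Consider the natural transformation
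\[
  \HHG(B)\to\HHG(B)\otimes_kk^s\xrightarrow{\ \alpha\ }\HH(B/k)\otimes_kk^s\xrightarrow{1\otimes\mu}\HH(B/k).
\]
If $B=\Sym(V)$ with $V$ discrete, the chosen bases identify $\pi_i$ of both ends with $\Sym(V)\otimes\bigwedge^iV$. The composite is then multiplication by $\mu(u^i)$, so it is an equivalence. Both functors preserve sifted colimits, so it is an equivalence for all $B$.
\end{proof}

\subsection{Proof of Theorem \ref{main: height}}

Conditions i.\ and ii.\ are equivalent by Example~\ref{example: all formal groups}. Condition ii.\ implies iii., because $\HHE$ is a functor of the $\Einfty$-algebra. Condition iii.\ implies i.\ by Theorem~\ref{theorem: two rings}.

Condition i.\ implies v.\ by Proposition~\ref{prop: height one}. The Hochschild homology of dg categories is an additive invariant, and on $\Perf X$ it agrees naturally with the theory defined by Zariski descent \cite{Kel98}. So v.\ implies iv. Finally, iv.\ implies i.\ by Proposition~\ref{prop: not additive}. \qed

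\section{Future work}\label{section: future}

\subsection{The spectral theory in higher height}

In height at least two, $\HHE$ differs from $\HHG$, and it is the former that Moulinos's $\mathrm{THH}^{\Ghat}$ lifts. Example~\ref{example: line} gives its first extra homotopy group, which is the same in all such heights. The associated graded in Proposition~\ref{prop: formula} does not distinguish these heights either.

\begin{question}
What is $\pi_*\HHE(k[x])$? Does it determine the height of $\Ghat$?
\end{question}

\subsection{Non-affine targets}

Theorem~\ref{main: criterion} concerns affine targets, for which the source enters only through its algebra of functions. For the target $B\mathrm{GL}_r$ and a proper curve $X$, one would instead compare the derived and spectral stacks of vector bundles on $X$. The translation argument of Lemma~\ref{lemma: reduction} is not available there.

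\begin{question}
Is agreement of these two stacks near a bundle $\mathcal E$ governed by the iterated Frobenius pullback maps on $H^*(X,\mathcal E\otimes\mathcal E^\vee)$?
\end{question}

\begin{thebibliography}{MRT22}

\bibitem[Haz78]{Haz78}
M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[Kel98]{Kel98}
B.~Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. \textbf{3} (1998), 231--259.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Man01]{Man01}
M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology \textbf{40} (2001), 43--94.

\bibitem[MM25]{MM25}
A.~Mathew and S.~Mondal, \emph{Affine stacks and derived rings}, preprint, 2025.

\bibitem[Mou24]{Mou24}
T.~Moulinos, \emph{Filtered formal groups, Cartier duality, and derived algebraic geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 2. arXiv:2101.10262.

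\bibitem[MRT22]{MRT22}
T.~Moulinos, M.~Robalo, and B.~To\"en, \emph{A universal Hochschild--Kostant--Rosenberg theorem}, Geom. Topol. \textbf{26} (2022), 777--874.

\bibitem[Mun24]{Mun24}
J.~Mundinger, \emph{On the differentials of the Hochschild-Kostant-Rosenberg spectral sequence}, arXiv preprint, 2024; version of March 2026.

\bibitem[Rak20]{Rak20}
A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[RR04]{RR04}
B.~Richter and A.~Robinson, \emph{Gamma homology of group algebras and of polynomial algebras}, Contemp. Math. \textbf{346} (2004), 453--461.

\bibitem[SST25]{SST25}
S.~Scherotzke, N.~Sibilla, and P.~Tomasini, \emph{Fourier--Mukai equivalences for formal groups and elliptic Hochschild homology}, arXiv:2505.00172.

\bibitem[Sch01]{Sch01}
S.~Schwede, \emph{Stable homotopy of algebraic theories}, Topology \textbf{40} (2001), 1--41.

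\bibitem[ST23]{ST23}
N.~Sibilla and P.~Tomasini, \emph{Equivariant elliptic cohomology and mapping stacks}, arXiv:2303.10146.

\bibitem[Tab05]{Tab05}
G.~Tabuada, \emph{Invariants additifs de dg-cat\'egories}, Int. Math. Res. Not. (2005), no.~53, 3309--3339.

\end{thebibliography}

\end{document}
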